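\documentclass[a4paper,fleqn,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathcal X}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Capa}{\operatorname{Cap}}

\title{Spatial Moran Populations with Seed-banks of Arbitrary Sizes\\
\Large Complete Convergence and the Clustering Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

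\begin{abstract}
We study the spatial Moran model with finite, location-dependent seed-banks introduced by den Hollander and Nandan. With no condition on the colony sizes and no moment condition on the migration, we prove well-posedness, find all equilibria together with their domains of attraction, and show that clustering is decided by a capacity built from the transition kernel of a \emph{single} lineage. Coexistence holds for \emph{every} choice of sizes if and only if the symmetrised migration kernel is transient.

In dimensions one and two, for finite-range migration without drift and seed-bank strengths with a doubling property, the criterion becomes an explicit series test in the colony sizes. The test gives sharp phase diagrams. It also shows that enlarging the seed-banks can turn coexistence into clustering.
\end{abstract}

\section{Background, motivation and outline}

A seed-bank stores genetic material that is temporarily shielded from resampling. In a spatial population it delays the encounters between ancestral lineages, and may therefore determine whether different types survive side by side (\emph{coexistence}) or each finite region is eventually dominated by one type at a time (\emph{clustering}). For homogeneous colonies of infinite size this question was studied by Greven, den Hollander and Oomen \cite{GHO}.

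Den Hollander and Nandan \cite{HN1} introduced a model in which colony $i\in\Z^d$ has $N_i$ active and $M_i$ dormant individuals. They proved well-posedness under a growth condition on $(N_i)$ combined with a moment condition on the migration. They also proved convergence to equilibrium from products of binomial laws, and showed that clustering is equivalent to almost sure coalescence of two \emph{interacting} dual particles.

In \cite{HN2} they assumed in addition that $M_i/N_i$ is bounded, that every colony is within bounded distance of one with bounded $N_i$ (non-clumping), and that the return probabilities of the symmetrised migration vary regularly. They then obtained coexistence when the symmetrised kernel is transient, and clustering when the kernel is symmetric and recurrent. Nandan \cite{Na} identified the domains of attraction in the clustering regime. Unbounded seed-bank strengths and the domains of attraction in the coexistence regime are open problems (A) and (B) of \cite{HN2}.

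We have four goals:
\begin{itemize}
\item[(1)] Remove the growth and moment conditions from the construction.
\item[(2)] Describe the long-time behaviour from every initial law. This solves problem (B).
\item[(3)] Give an exact clustering criterion in terms of one lineage, for all sizes, and determine the kernels for which coexistence is automatic.
\item[(4)] Evaluate the criterion in $d\le2$ for a large class of unbounded sizes. This solves problem (A) explicitly within that class.
\end{itemize}
Only (4) needs extra hypotheses. For recurrent symmetrised kernels outside that class, our general answer is variational rather than a closed formula.

Several tools are borrowed. Comparing a dual with independent particles is the classical method for the voter model and the exclusion process \cite[Chapters V and VIII]{L}, and was applied to mixtures of the two in \cite{J,A}. Here the comparison has to be uniform in unbounded rates and sizes. The capacity estimate adapts the argument of Benjamini, Pemantle and Peres \cite{BPP}, and the passage from Euclidean energies to trees goes back to \cite{BP}. In Section~\ref{s.kernel} we use truncated energies in the manner of Boccardo and Gallou\"et \cite{BG}, and in Section~\ref{s.series} the critical radius from the theory of Schr\"odinger operators \cite{Sh}. Related collision problems are treated in \cite{BPS,C}.

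Section~\ref{s.main} contains the model and the theorems. Section~\ref{s.basic} collects three basic lemmas about lineages. Sections~\ref{s.conv}--\ref{s.series} contain the proofs of the theorems.

\section{Main theorems}\label{s.main}

We recall the model in Section~\ref{ss.model}. Sections~\ref{ss.wp}--\ref{ss.crit} state the results that hold for all sizes, and Section~\ref{ss.low} states the series test.

\subsection{Quick definition of the system}\label{ss.model}

Fix $\lambda>0$ and \emph{arbitrary} $N_i,M_i\in\N$, $i\in\Z^d$, and put $K_i=N_i/M_i$. The following assumption from \cite{HN1} is in force throughout.

\begin{assumption}{\bf [Migration]}
The kernel $a(\cdot,\cdot)$ is irreducible and translation invariant, with $a(0,0)=\frac12$ and $c=\sum_ja(0,j)<\infty$.
\end{assumption}

A configuration $\eta=(X_i,Y_i)_{i\in\Z^d}$ in $\X=\prod_i\{0,\dots,N_i\}\times\{0,\dots,M_i\}$ lists the numbers of active and dormant individuals of type $\heartsuit$. The other individuals have type $\spadesuit$. The generator $L$ acts on local functions and has transitions
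\[
(X_i,Y_i)\to
\begin{cases}
(X_i-1,Y_i)&\text{at rate }X_i\sum_ja(i,j)(1-X_j/N_j),\\
(X_i+1,Y_i)&\text{at rate }(N_i-X_i)\sum_ja(i,j)X_j/N_j,\\
(X_i-1,Y_i+1)&\text{at rate }\lambda X_i(1-Y_i/M_i),\\
(X_i+1,Y_i-1)&\text{at rate }\lambda(N_i-X_i)Y_i/M_i.
\end{cases}
\]
The process is denoted by $(Z(t))_{t\ge0}$. It \emph{clusters} if, for every initial law, all weak limit points of the law of $Z(t)$ are mixtures of the two mono-type laws $\delta_\heartsuit$ and $\delta_\spadesuit$. Otherwise there is \emph{coexistence}. By compactness, this agrees with the definition in \cite{HN1}.

Let $S=\Z^d\times\{A,D\}$ index the active and dormant populations. For $u\in S$, write $n_u$ for the size of population $u$ and $\eta_u$ for its number of $\heartsuit$'s. Let $\xi$ be the Markov chain on $S$ with rates
\[
b((i,A),(j,A))=a(i,j),\qquad b((i,A),(i,D))=\lambda,\qquad b((i,D),(i,A))=\lambda K_i.
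\]
We count the transition with $j=i$ as a jump, so all active holding times have rate $c+\lambda$. At least every second holding time is active, and hence $\xi$ does not explode. Let $p_t(u,v)$ be its transition kernel. We abbreviate $p_t(i,j)=p_t((i,A),(j,A))$ and $o=(0,A)$. On $\Z^d$ we use the supremum norm.

\subsection{Well-posedness and duality}\label{ss.wp}

Let $I=\{(u,k):u\in S,\,1\le k\le n_u\}$, and write $[x]=u$ for $x=(u,k)$. A \emph{lineage} is a Markov chain on $I$ with rates $q(x,y)=b([x],[y])/n_{[y]}$. Its projection on $S$ is $\xi$.

The \emph{dual} $(B_t)_{t\ge0}$ takes values in the finite subsets of $I$. A particle at $x$ attempts to jump to $y$ at rate $q(x,y)$. The attempt succeeds when $y$ is vacant, and has no effect when $y=x$. An attempt to jump onto another particle is called a \emph{contact}. At a contact between two active particles the jumping particle is removed (\emph{coalescence}). At any other contact nothing changes. The occupation numbers $|B_t|_u=\#\{x\in B_t:[x]=u\}$ form the dual of \cite{HN1}, and the duality function is
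\[
F(\eta;B)=\prod_{u\in S}\binom{\eta_u}{|B|_u}\Big/\binom{n_u}{|B|_u}.
\]

\begin{theorem}{\bf [Well-posedness and duality]}\label{T.wp}
The martingale problem for $L$ is well-posed. Its solution is a Feller process, and $\E_\eta[F(Z(t);B)]=\E^B[F(\eta;B_t)]$ for all $\eta,B,t$.
\end{theorem}

\subsection{Equilibria and domains of attraction}

Let $\nu_\theta$, $\theta\in[0,1]$, be the limit law of the system started with all individuals independently of type $\heartsuit$ with probability $\theta$. For a probability measure $\kappa$ on $[0,1]$ put $\nu_\kappa=\int\nu_\theta\,\kappa(\d\theta)$. The initial density as seen by one lineage is
\[
\theta_t(\eta)=\sum_{u\in S}p_t(o,u)\,\frac{\eta_u}{n_u}.
\]

\begin{theorem}{\bf [Complete convergence]}\label{T.conv}
The limits $\nu_\theta$ exist, and for every $f\in C(\X)$,
\begin{equation}\label{e.conv}
\lim_{t\to\infty}\,\sup_{\eta\in\X}\big|\E_\eta[f(Z(t))]-\nu_{\theta_t(\eta)}(f)\big|=0.
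\end{equation}
The equilibria are exactly the mixtures $\nu_\kappa$. Moreover:
\begin{itemize}
\item[(a)] In case of coexistence, $\nu_\kappa$ determines $\kappa$, so the extremal equilibria are the $\nu_\theta$. The law of $Z(t)$ converges to $\nu_\kappa$ if and only if the law of $\theta_t(Z(0))$ converges to $\kappa$.
\item[(b)] In case of clustering, $\nu_\theta=\theta\delta_\heartsuit+(1-\theta)\delta_\spadesuit$. The law of $Z(t)$ converges to $\nu_\theta$ if and only if $\E[\theta_t(Z(0))]\to\theta$.
\end{itemize}
\end{theorem}

Part (b) was proved in \cite{Na} under the conditions of \cite{HN1} and with $N_i,M_i\ge2$.

\subsection{Coexistence versus clustering}\label{ss.crit}

For two \emph{independent} copies $\xi,\xi'$ of the chain, define the hazard and the collision kernel by
\[
H=\int_0^\infty\sum_{j\in\Z^d}\frac{1}{N_j}\mathbf 1_{\{\xi_t=\xi'_t=(j,A)\}}\,\d t,
\qquad \Gamma(i,j)=\int_0^\infty p_t(i,j)^2\,\d t.
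\]
If $\Gamma(0,0)<\infty$, then the irreducible chain $(\xi,\xi')$ is transient, so $0<\Gamma(i,j)<\infty$ for all $i,j$. In that case put
\[
\mathcal I(w)=\sum_{i,j}w_iw_j\,\frac{\Gamma(i,j)+N_j\mathbf 1_{\{i=j\}}}{\Gamma(0,j)},
\qquad \Capa(\Lambda)=\sup_w\frac1{\mathcal I(w)},
\]
where $w$ runs over the finitely supported probability measures on $\Lambda\subset\Z^d$.

\begin{theorem}{\bf [Clustering criterion]}\label{T.crit}
The following are equivalent:
\begin{itemize}
\item[(a)] The system clusters.
\item[(b)] $H=\infty$ almost surely from every starting pair.
\item[(c)] $H=\infty$ with positive probability from some starting pair.
\item[(d)] Either $\Gamma(0,0)=\infty$, or $\Gamma(0,0)<\infty$ and $\lim_{r\to\infty}\Capa(\{i:\|i\|>r\})>0$.
\end{itemize}
\end{theorem}

Let $\hat G\in(0,\infty]$ be the expected time spent at its starting point by the random walk with rates $\hat a(i,j)=\frac12[a(i,j)+a(j,i)]$.

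\begin{theorem}{\bf [Coexistence for all sizes]}\label{T.kernel}
\begin{itemize}
\item[(a)] For all sizes, $\sum_j\Gamma(0,j)\le32\,\hat G$. In particular, if $\hat a$ is transient, as it is when $d\ge3$, then there is coexistence for all sizes.
\item[(b)] If $\hat a$ is recurrent and $(N_i,M_i)$ does not depend on $i$, then the system clusters.
\end{itemize}
\end{theorem}

Part (a) removes all the additional hypotheses from the coexistence result of \cite{HN2}. Part (b) shows that its condition on the kernel is optimal.

\subsection{The clustering regime in dimensions one and two}\label{ss.low}

Put $m_i=1+M_i/N_i$ and $W(\Lambda)=\sum_{i\in\Lambda}m_i$. Write $\B(i,r)=\{j:\|j-i\|<r\}$ and $W(i,r)=W(\B(i,r))$.

\begin{assumption}{\bf [No drift and doubling]}\label{A.doub}
We have $d\in\{1,2\}$, the kernel $a$ has finite range, $\sum_jj\,a(0,j)=0$, and $\sup_{i\in\Z^d,\,r\in\N}W(i,2r)/W(i,r)<\infty$.
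\end{assumption}

Only the ratios $M_i/N_i$ are restricted. Bounded ratios are allowed, and so are ratios growing like any power of $\|i\|$. Neither symmetry nor non-clumping is needed.

A \emph{dyadic cube} of side $\ell(Q)=2^k$, $k\ge0$, is a set $Q=2^kz+\{0,\dots,2^k-1\}^d$ with $z\in\Z^d$. Define its resistance recursively by
\begin{equation}\label{e.rec}
R(\{i\})=N_i,\qquad R(Q)=\frac{\ell(Q)^{2-d}}{W(Q)}+\Big(\sum_{Q'}\frac1{R(Q')}\Big)^{-1},
\end{equation}
where $Q'$ runs over the $2^d$ dyadic subcubes of half the side. For $k\ge0$, let $\Lambda_k=[-2^k,2^k)^d\cap\Z^d$ and $\Delta_k=\Lambda_{k+1}\setminus\Lambda_k$, and put
\[
\frac1{R_k}=\sum_{Q\subset\Delta_k:\ \ell(Q)=2^k}\frac1{R(Q)},
\qquad \gamma_k=\sum_{l\ge k}\frac{2^{l(2-d)}}{W(\Lambda_l)}\in(0,\infty].
\]

\begin{theorem}{\bf [Series test]}\label{T.series}
Under Assumption~\ref{A.doub}, the system clusters if and only if
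\[
\sum_{k\ge0}\frac{\gamma_k}{R_k}=\infty.
\]
\end{theorem}

In the next two corollaries $a$ has finite range and no drift, and $\asymp$ denotes equality up to constant factors.

\begin{corollary}{\bf [Phase diagrams]}\label{C.phase}
Let $\alpha,\beta\ge0$.
\begin{itemize}
\item[(a)] If $d=1$, $N_i\asymp(1+|i|)^\alpha$ and $M_i\asymp(1+|i|)^\beta$, then the system clusters if and only if $\beta\le\max\{\alpha,1\}$.
\item[(b)] If $d=2$, $N_i\asymp\log^\alpha(2+\|i\|)$ and $M_i\asymp\log^\beta(2+\|i\|)$, then the system clusters if and only if $\max\{\alpha,\beta\}\le1$.
\end{itemize}
\end{corollary}

\begin{corollary}{\bf [Seed-banks can destroy diversity]}\label{C.ex}
Let $d=2$. There are sizes $N_i\le1+\|i\|$ and $M_i'\ge1$ such that there is coexistence for the sizes $(N_i,1)$ and clustering for the sizes $(N_i,M_i')$. In the coexisting system, $\E^{o,o}[H]=\infty$.
\end{corollary}

Thus coexistence is not monotone in the seed-bank sizes, and the capacity in Theorem~\ref{T.crit} cannot be replaced by the expected hazard.

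\section{Basic lemmas: contacts and loss of memory}\label{s.basic}

Section~\ref{ss.contacts} shows that the dual particles interact only finitely often. Section~\ref{ss.indep} deals with independent lineages.

\subsection{Contacts in the dual}\label{ss.contacts}

By definition, the dual can be coupled to independent lineages in such a way that they agree until the first contact, which is the first time two of the lineages meet in $I$.

There is also a graphical construction. If $x$ is active and $y$ is dormant in colony $i$, then $q(x,y)=q(y,x)=\lambda/M_i$. Swap the contents of $x$ and $y$ at this rate. If $x$ and $y$ are both active, move any particle at $x$ to $y$ at rate $q(x,y)$, merging it with any particle found there. The occupied set then evolves as the dual, and so does the set occupied by any subfamily of the initial particles. Each particle follows a lineage. In particular, the dual does not explode.

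We twice use the following counting argument. Suppose that a discrete-time chain is stopped at step $\tau\le\infty$. Suppose also that, in every state, the probability that the next step is a contact is at most $C$ times the probability of stopping within $n$ steps. Then
\begin{equation}\label{e.count}
\E[\text{number of contacts up to }\tau]\le C\sum_{k\ge0}\P(k<\tau\le k+n)\le Cn.
\end{equation}

\begin{lemma}{\bf [Finitely many contacts]}\label{L.contact}
The expected number of contacts in the dual started from $B$ is at most $C\binom{|B|}2$, where $C$ depends only on $a$ and $\lambda$.
\end{lemma}

\begin{proof}
The expectation equals $\E^B\int_0^\infty\sum_{x\ne y\in B_t}q(x,y)\,\d t$. By the graphical construction it is enough to treat $|B|=2$. We apply \eqref{e.count} to the chain of successive attempts, stopped at coalescence.

A contact between two active particles is a coalescence. The only other states from which a contact is possible have one active and one dormant particle in the same colony $i$. There the total attempt rate is $c+\lambda+\lambda K_i$, and the next attempt is a contact with probability $2\epsilon_i$, where
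\[
\epsilon_i=\frac{\lambda}{M_i(c+\lambda+\lambda K_i)}.
\]
If $N_i\ge2$, then the dormant particle wakes up at the next attempt with probability $(N_i-1)\epsilon_i$. The attempt after that is a coalescence with probability $1/[2N_i(c+\lambda)]$. The product is at least $\epsilon_i/[4(c+\lambda)]$.

If $N_i=1$, then the active particle has to make room first. By irreducibility, fix a cycle $0=j_0,j_1,\dots,j_n=0$ with $n\ge2$, $a(j_{k-1},j_k)>0$, and $j_k\ne0$ for $0<k<n$. Let the active particle jump to $i+j_1$, let the dormant particle wake up, and let the first particle complete the translated cycle. Its last jump is a coalescence. Since $K_i\le1$, these $n+1$ steps have probability at least $\epsilon_i\prod_k[a(j_{k-1},j_k)/(2c+2\lambda)]$.
\end{proof}

\subsection{Independent lineages}\label{ss.indep}

\begin{lemma}{\bf [Loss of memory]}\label{L.mem}
For all $u,v\in S$ and $s\ge0$, $\lim_{t\to\infty}\|p_t(u,\cdot)-p_{t+s}(v,\cdot)\|_1=0$.
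\end{lemma}

\begin{proof}
First let $u=v$. Let $\tau_k$ be the end of the $k$-th active holding time. Given the jump chain and the dormant holding times, $\tau_k$ is a constant plus a Gamma$(k,c+\lambda)$ variable. Let $\varphi_k$ be the density of that variable. The strong Markov property at $\tau_k$ gives
\[
\|p_t(u,\cdot)-p_{t+s}(u,\cdot)\|_1\le\|\varphi_k-\varphi_k(\cdot-s)\|_{L^1}+2\P^u(\tau_k>t).
\]
The right-hand side vanishes when we let $t\to\infty$ and then $k\to\infty$.

It remains to treat $s=0$. If the claim fails, there are $t_n\to\infty$ and functions $|f_n|\le1$ such that $p_{t_n}f_n$ converges pointwise to a function $h$ with $h(u)\ne h(v)$. By the first step, $p_sh=h$ for all $s$, so $h$ is harmonic for $\xi$. Harmonicity at $(i,D)$ gives $h(i,D)=h(i,A)$. Harmonicity at $(i,A)$ then says that $h(\cdot,A)$ is harmonic for $a$. Bounded harmonic functions of an irreducible random walk on $\Z^d$ are constant (the Choquet--Deny theorem, see \cite{Sp}). This is a contradiction.
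\end{proof}

\begin{lemma}{\bf [Zero-one law]}\label{L.01}
Consider two independent lineages, with $H$ computed from their projections. One of the following holds simultaneously for all starting pairs:
\begin{itemize}
\item[(a)] Almost surely, $H=\infty$ and the lineages meet in $I$.
\item[(b)] Almost surely, $H<\infty$ and the set of times at which they coincide in $I$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
The event $\{H=\infty\}$ is shift invariant. Hence $\P^{u,v}(H=\infty)$ is invariant under $p_t\otimes p_t$, and is constant by Lemma~\ref{L.mem}. By L\'evy's zero-one law the constant is $0$ or $1$.

Two lineages at distinct places of $(j,A)$ meet at rate $1/N_j$. The hazard accumulated before the first meeting therefore has mean at most $1$. So $H=\infty$ forces a meeting.

Now suppose that $H<\infty$ almost surely. Kill the pair at rate $1/N_j$ while both lineages are in $(j,A)$. Consider the chain whose steps are the jumps and the killing, and call a jump that brings the two lineages together a contact. When both are in $(j,A)$, the next step is the killing with probability at least $\epsilon/N_j$, where $\epsilon=1/(2c+2\lambda+1)$. Contacts are possible from two kinds of states.

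If the lineages are distinct and active in colonies $i$ and $j$, possibly equal, then the contact rate is $a(i,j)/N_j+a(j,i)/N_i$. The first jumps into $(j,A)$ at rate $a(i,j)$, and the second jumps into $(i,A)$ at rate $a(j,i)$. If one is active and one is dormant in colony $i$, then the contact rate is $2\lambda K_i/N_i$, and the dormant one jumps into $(i,A)$ at rate $\lambda K_i$.

Thus \eqref{e.count} applies with $C=2/\epsilon$ and $n=2$, and there are finitely many contacts before the killing. Given the two paths, the pair is never killed with probability $\e^{-H}>0$. Hence the paths themselves have finitely many contacts almost surely. Each period of coincidence is finite, so (b) holds.
\end{proof}

\section{Proofs: well-posedness, equilibria and clustering criterion}\label{s.conv}

We prove Theorems~\ref{T.wp}, \ref{T.conv} and \ref{T.crit} in this order. For $\sigma\in\{0,1\}^I$ put $\chi_B(\sigma)=\prod_{x\in B}\sigma(x)$. Note that $F(\eta;B)$ is the mean of $\chi_B(\sigma)$ when the $\eta_u$ ones are placed uniformly and independently within each population $u$.

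\subsection{Well-posedness}

\begin{proof}[Proof of Theorem~\ref{T.wp}]
Solutions exist for all sizes and all initial states \cite[Section 3.2.3]{HN1}. With $q^*$ denoting the rates of the dual, we have the generator identity of \cite[Section 5.2.1]{HN1}:
\begin{equation}\label{e.gen}
LF(\cdot;B)(\eta)=\sum_{B'}q^*(B,B')\,[F(\eta;B')-F(\eta;B)].
\end{equation}
It needs no growth condition. Indeed, consider the generator on $\{0,1\}^I$ in which an active $x$ copies an active $y$ at rate $q(x,y)$, and active-dormant pairs in colony $i$ swap at rate $\lambda/M_i$. It maps $\chi_B$ to $\sum_{B'}q^*(B,B')(\chi_{B'}-\chi_B)$. It commutes with relabellings within populations, and acts as $L$ on functions of the counts. Averaging over relabellings gives \eqref{e.gen}.

Let $Z$ be any solution, with any initial law, and put $f(t,B)=\E[F(Z(t);B)]\in[0,1]$. Since $\sum_{B'}q^*(B,B')<\infty$, the martingale property and \eqref{e.gen} show that $f$ solves the backward equation of the dual. Let $\tau_n$ be the $n$-th jump time of the dual. Iterating the first-jump form of the backward equation gives
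\[
f(t,B)=\E^B[f(0,B_t);\tau_n>t]+\E^B[f(t-\tau_n,B_{\tau_n});\tau_n\le t].
\]
The dual does not explode, so letting $n\to\infty$ yields $f(t,B)=\E^B[f(0,B_t)]$. This is the duality relation.

The functions $F(\cdot;B)$ span the local functions. Hence the initial law determines the one-dimensional distributions, which implies uniqueness and the Markov property \cite[Theorem 4.4.2]{EK}. Finally, $\E^B[F(\eta;B_t)]$ is continuous in $\eta$ by dominated convergence, which gives the Feller property.
\end{proof}

\subsection{Complete convergence}

\begin{proof}[Proof of Theorem~\ref{T.conv}]
For independent initial types, duality gives $\E[F(Z(t);B)]=\E^B[\theta^{|B_t|}]$. Since $|B_t|$ decreases to a limit $n_\infty$, the law $\nu_\theta$ exists and satisfies
\begin{equation}\label{e.nu}
\nu_\theta(F(\cdot;B))=\E^B[\theta^{n_\infty}].
\end{equation}
It depends continuously on $\theta$, and is an equilibrium by the Feller property.

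It suffices to prove \eqref{e.conv} for $f=F(\cdot;B)$. Let $\epsilon_s$ be the probability of a contact after time $s$. By Lemma~\ref{L.contact}, $\epsilon_s\to0$. Let $\sigma$ be any arrangement with counts $\eta$, and let $\zeta$ denote a lineage. Coupling with independent lineages from time $s$ onwards gives, for $t\ge s$,
\[
\Big|\E^B[\chi_{B_t}(\sigma)]-\E^B\Big[\prod_{x\in B_s}\E^x[\sigma(\zeta_{t-s})]\Big]\Big|\le\epsilon_s.
\]
After its first jump, a lineage is uniformly distributed within its current population. Therefore
\[
\big|\E^x[\sigma(\zeta_{t-s})]-\theta_t(\eta)\big|\le\P^x(\text{no jump by time }t-s)+\|p_{t-s}([x],\cdot)-p_t(o,\cdot)\|_1.
\]
This bound does not involve $\sigma$, and it tends to $0$ as $t\to\infty$ by Lemma~\ref{L.mem}. Also $\P^B(|B_s|\ne n_\infty)\le\epsilon_s$. Using dominated convergence and averaging over $\sigma$, we get
\[
\limsup_{t\to\infty}\,\sup_\eta\big|\E^B[F(\eta;B_t)]-\E^B[\theta_t(\eta)^{n_\infty}]\big|\le2\epsilon_s.
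\]
Letting $s\to\infty$ proves \eqref{e.conv}.

Let $\kappa_t$ be the law of $\theta_t(Z(0))$. By \eqref{e.conv},
\begin{equation}\label{e.mix}
\E[f(Z(t))]-\nu_{\kappa_t}(f)\to0,\qquad f\in C(\X).
\end{equation}
Taking a convergent subsequence of $\kappa_t$ shows that every limit point of the law of $Z(t)$, and hence every equilibrium, is of the form $\nu_\kappa$.

Suppose that case (a) of Lemma~\ref{L.01} holds. By the strong Markov property, two dual particles keep having contacts for as long as they have not coalesced. By Lemma~\ref{L.contact}, they coalesce almost surely. Hence $n_\infty=1$ for $B\neq\emptyset$, and \eqref{e.nu} gives $\nu_\theta=\theta\delta_\heartsuit+(1-\theta)\delta_\spadesuit$. So the system clusters, and \eqref{e.mix} gives statement (b).

Suppose that case (b) of Lemma~\ref{L.01} holds. For $n$ independent lineages, the probability that no two coincide at any time in $[s,\infty)$ tends to $1$ as $s\to\infty$. By the Markov property at time $s$, there are sets $B^{(k)}$ of size $n$ from which the probability of a contact tends to $0$. By \eqref{e.nu},
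\[
\lim_{k\to\infty}\nu_\kappa(F(\cdot;B^{(k)}))=\int\theta^n\,\kappa(\d\theta).
\]
For a mixture of $\delta_\heartsuit$ and $\delta_\spadesuit$, the left-hand side does not depend on $n\ge1$. Thus $\nu_{1/2}$ is not such a mixture, and there is coexistence. Moreover, $\nu_\kappa$ determines the moments of $\kappa$. The map $\kappa\mapsto\nu_\kappa$ is therefore an affine continuous injection on a compact space, and so a homeomorphism onto its image. With \eqref{e.mix} this gives statement (a).
\end{proof}

\subsection{Clustering criterion}

\begin{proof}[Proof of Theorem~\ref{T.crit}]
The equivalence of (a), (b) and (c) follows from Lemma~\ref{L.01} and the previous proof. If $\Gamma(0,0)=\infty$, then $(o,o)$ is recurrent for $(\xi,\xi')$, so $H=\infty$.

Assume that $\Gamma(0,0)<\infty$, and start from $(o,o)$. While both chains are at $(j,A)$, place marks at $j$ at rate $1/N_j$. The number $U_j$ of marks at $j$ satisfies
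\[
\E[U_j]=\frac{\Gamma(0,j)}{N_j},\qquad
\E[U_iU_j]=\frac{\Gamma(0,i)\Gamma(i,j)+\Gamma(0,j)\Gamma(j,i)}{N_iN_j}+\mathbf 1_{\{i=j\}}\E[U_j].
\]
Let $P_\Lambda$ be the probability that $\Lambda$ receives a mark. Following \cite{BPP}, we show that
\begin{equation}\label{e.cap}
\tfrac12\Capa(\Lambda)\le P_\Lambda\le\Capa(\Lambda).
\end{equation}
By monotone limits we may take $\Lambda$ finite and non-empty. For a probability measure $w$ on $\Lambda$, the variable $\sum_jw_jU_j/\E[U_j]$ has mean $1$ and second moment at most $2\mathcal I(w)$. The lower bound follows from Cauchy--Schwarz.

For the upper bound, let $w$ be the law of the location of the first mark in $\Lambda$, given that there is one. By the strong Markov property,
\[
\frac{\Gamma(0,j)}{N_j}=P_\Lambda\sum_iw_i\Big(\mathbf 1_{\{i=j\}}+\frac{\Gamma(i,j)}{N_j}\Big),\qquad j\in\Lambda.
\]
Multiplying by $w_jN_j/\Gamma(0,j)$ and summing over $j$ gives $1=P_\Lambda\mathcal I(w)$. This proves \eqref{e.cap}.

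Almost surely, $H=\infty$ exactly when there are infinitely many marks. Since each $U_j$ is finite, this means that there are marks outside every ball. By \eqref{e.cap}, this has positive probability exactly when the limit in (d) is positive.
\end{proof}

\section{Proofs: coexistence for all sizes}\label{s.kernel}

Sections~\ref{ss.trans} and \ref{ss.rec} prove the two parts of Theorem~\ref{T.kernel}. We first record some facts that are also used in Section~\ref{s.series}.

The measure $\pi(i,A)=1$, $\pi(i,D)=1/K_i$ satisfies $\sum_u\pi(u)b(u,v)=\pi(v)\sum_ub(v,u)$. Put
\[
\Psi(k)=\sum_ja(0,j)(1-\e^{\ii k\cdot j}),\qquad \psi=\operatorname{Re}\Psi,
\]
and let $\d k$ be normalised Lebesgue measure on the torus. Then $\psi(k)>0$ for $k\ne0$, and $\hat G=\int\d k/\psi(k)$.

For $s>0$ let $g_s(i,j)=\int_0^\infty\e^{-st}p_t(i,j)\,\d t$. When $\xi$ is killed at rate $s$, a dormant period at $j$ is fatal with probability $s/(s+\lambda K_j)$. Deleting the dormant periods shows that $g_s$ is the Green function of the $a$-walk killed at rate
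\begin{equation}\label{e.V}
V_s(j)=s+\frac{\lambda s}{s+\lambda K_j}.
\end{equation}

\subsection{Transient kernels}\label{ss.trans}

\begin{proof}[Proof of Theorem~\ref{T.kernel}(a)]
Kill $\xi$ when it leaves a finite set of colonies $\Lambda\ni0$, and let $f_t(v)=p^\Lambda_t(o,v)/\pi(v)$ be the resulting density. Fix $h\in(0,\frac12)$. Define the convex function $\Phi$ by $\Phi(0)=0$ and $\Phi'(r)=\min\{(r-h)_+,h\}$. The forward equation and the balance relation for $\pi$ give
\[
-\frac{\d}{\d t}\sum_v\pi(v)\Phi(f_t(v))
=\sum_{u,v}\pi(u)b(u,v)\big[\Phi(f_t(u))-\Phi(f_t(v))-\Phi'(f_t(v))(f_t(u)-f_t(v))\big].
\]
There is no boundary term, because $\Phi'(0)=0$. Since $0\le\Phi''\le1$, the bracket is at least $\frac12[\Phi'(f_t(u))-\Phi'(f_t(v))]^2$. Put $\varphi_t(j)=\Phi'(f_t(j,A))$, keep only the migration terms, and integrate over time. By Parseval's identity,
\begin{equation}\label{e.energy}
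\int_0^\infty\d t\int\psi\,|\hat\varphi_t|^2\,\d k
=\int_0^\infty\tfrac12\sum_{i,j}a(i,j)[\varphi_t(i)-\varphi_t(j)]^2\,\d t\le\Phi(1)\le h.
\end{equation}

Because $\sum_jf_t(j,A)\le1$, the support of $\varphi_t$ has at most $1/h$ points. Hence $|\hat\varphi_t|^2\le\|\varphi_t\|_2^2/h$. Let $\psi^*$ be the non-decreasing rearrangement of $\psi$ on $(0,1)$. The set $\{\psi<\psi^*(h/2)\}$ has measure at most $h/2$, so it carries at most half of $\int|\hat\varphi_t|^2\,\d k$. Therefore
\[
\int\psi\,|\hat\varphi_t|^2\,\d k\ge\tfrac12\psi^*(h/2)\|\varphi_t\|_2^2\ge\tfrac12\psi^*(h/2)\,h^2\,\#\{j:f_t(j,A)\ge2h\}.
\]
Combining this with \eqref{e.energy}, we find
\[
\int_0^\infty\sum_jf_t(j,A)^2\,\d t
=\int_0^{1/2}8h\,\d h\int_0^\infty\#\{j:f_t(j,A)\ge2h\}\,\d t
\le\int_0^{1/2}\frac{16\,\d h}{\psi^*(h/2)}\le32\,\hat G.
\]
Letting $\Lambda\uparrow\Z^d$ gives the bound. If $\hat G<\infty$, then $\E^{o,o}[H]=\sum_j\Gamma(0,j)/N_j<\infty$, and Theorem~\ref{T.crit} gives coexistence.
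\end{proof}

\subsection{Recurrent kernels}\label{ss.rec}

\begin{proof}[Proof of Theorem~\ref{T.kernel}(b)]
Now $K_i=K$, and $V_s$ does not depend on the location. Let $\hat p_t(k)=\sum_jp_t(0,j)\e^{\ii k\cdot j}$ for $k\ne0$. If $\ell_t$ is the time spent active up to time $t$, then $\hat p_t(k)=\E[\e^{-\Psi(k)\ell_t};\xi_t\text{ active}]$. Hence $\int_0^\infty|\hat p_t(k)|\,\d t\le1/\psi(k)$. By \eqref{e.V}, the Laplace transform of $\hat p_t(k)$ is $1/(\Psi(k)+V_s)$, and this identity extends to $\operatorname{Re}s\ge0$. By Plancherel,
\[
\int_0^\infty|\hat p_t(k)|^2\,\d t=\frac1{2\pi}\int_{\mathbb R}\frac{\d\omega}{|\Psi(k)+V_{\ii\omega}|^2}.
\]
We have $|V_{\ii\omega}-\ii\omega(1+1/K)|\le\omega^2/(\lambda K^2)$, as well as $(\operatorname{Im}\Psi)^2\le2c\psi$ and $\psi\le2c$. So $|\Psi(k)+V_{\ii\omega}|\le C\psi(k)$ whenever $\omega$ is within distance $\psi(k)$ of $-\operatorname{Im}\Psi(k)/(1+1/K)$. The last integral is thus at least a constant times $1/\psi(k)$. Integrating over $k$ gives $\sum_j\Gamma(0,j)=\infty$.

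By homogeneity, the difference of the locations of $\xi$ and $\xi'$, together with their two activity states, is a Markov chain. We have shown that its Green function at $(0,A,A)$ is infinite. This state is therefore recurrent, and $H=\infty$ almost surely.
\end{proof}

\section{Proofs: the series test}\label{s.series}

Section~\ref{ss.gamma} estimates the collision kernel, Section~\ref{ss.wiener} proves Theorem~\ref{T.series}, and Section~\ref{ss.cor} proves the corollaries. Assumption~\ref{A.doub} is in force. Constants in $\lesssim$ and $\asymp$ may depend on the model and on the exponent $p$ below, but not on locations, scales or times.

\subsection{The collision kernel}\label{ss.gamma}

Let $\D=\{1,2,4,\dots\}$ and $T(i,r)=r^{2-d}W(i,r)$. Doubling implies $W(j,r)\asymp W(i,r)$ when $\|i-j\|\lesssim r$. Since $\B(i,2r)\setminus\B(i,r)$ contains a cube of side $r$, there is an $\epsilon>0$ with
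\begin{equation}\label{e.doub}
(1+\epsilon)W(i,r)\le W(i,2r)\lesssim W(i,r),\qquad r\in\D.
\end{equation}
The same statements hold for $T$. Put
\[
\gamma(i,j)=\sum_{r\in\D:\ r>\|i-j\|}\frac{r^{2-d}}{W(i,r)}.
\]

\begin{proposition}{\bf [Two-sided estimate]}\label{P.gamma}
For every $p>0$,
\[
\gamma(i,j)\lesssim\Gamma(i,j)\lesssim\gamma(i,j)+(1+\|i-j\|)^{-p}.
\]
\end{proposition}

\begin{proof}
We may take $p$ large. Put $\phi(u)=u^p$ for $u\le1$, and $\phi(u)=1+(d-1)\log u$ for $u\ge1$. Let $r_0$ be the range of $a$, and let $(S_t)$ be the $a$-walk.

The potential kernel $\mathfrak a$ of a centred irreducible finite-range walk satisfies $\mathfrak a(y)\sim C|y|$ for $d=1$, and $\mathfrak a(y)=C\log(1+\|y\|)+O(1)$ for $d=2$, with $C>0$ \cite{Sp,FU}. Let $G=G_{i,r}$ be the Green function of the walk stopped at its exit time $\tau$ from $\B(i,Jr)$. Inside this ball, $G(y,z)=\E^y[\mathfrak a(S_\tau-z)]-\mathfrak a(y-z)$. Hence, for a sufficiently large fixed $J\in\D$ and all $r\in\D$,
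\begin{equation}\label{e.G}
G(y,z)\gtrsim r^{2-d}\ \text{ for }y,z\in\B(i,r+r_0),\qquad
G(y,z)\lesssim r^{2-d}\phi\Big(\frac r{1+\|y-z\|}\Big)\ \text{ for all }y,z.
\end{equation}
Sum over dyadic shells around $y$, using \eqref{e.doub} to absorb the logarithm. This gives
\begin{equation}\label{e.Gsum}
\sum_zm_z\,[G(y,z)+G(z,y)]^n\lesssim r^{(n-1)(2-d)}\,T(i,r),\qquad n=1,2.
\end{equation}

\medskip\noindent\emph{Step 1: the lower bound.}
Let $r\in\D$ with $r>\|i-j\|$. Since $V_s(z)\le sm_z$ and $\e^{-x}\ge1-x$,
\[
g_s(i,j)\ge G(i,j)-s\sum_zG(i,z)m_zG(z,j).
\]
By \eqref{e.G} and \eqref{e.Gsum}, there is a $\delta>0$ such that $g_s(i,j)\gtrsim r^{2-d}$ for $s\le\delta/T(i,r)$. The intervals $(\delta/T(i,2r),\delta/T(i,r)]$ are disjoint, and have length $\asymp1/T(i,r)$. The Laplace transform is bounded on $L^2(0,\infty)$, so
\[
\Gamma(i,j)\gtrsim\int_0^\infty g_s(i,j)^2\,\d s\gtrsim\sum_{r\in\D:\ r>\|i-j\|}\frac{r^{4-2d}}{T(i,r)}=\gamma(i,j).
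\]

\medskip\noindent\emph{Step 2: killing at the critical radius.}
Fix $t\ge1$, and write $g=g_{1/t}$ and $V=V_{1/t}$. By \eqref{e.V}, $V(z)\asymp\min\{1,m_z/t\}$. Define
\[
\rho_i=\rho_i(t)=\min\{r\in\D:T(i,r)\ge t\},
\]
and take $G=G_{i,\rho_i}$, with exit time $\tau$. We claim that, for all $y$ and $n=1,2$,
\begin{equation}\label{e.crit}
\rho_i^{2-d}\sum_{z\in\B(i,\rho_i)}V(z)\gtrsim1,\qquad
\sum_zV(z)[G(y,z)+G(z,y)]^n\lesssim\rho_i^{(n-1)(2-d)}.
\end{equation}
If $\rho_i=1$, then $m_i\ge t$, so $V(i)\asymp1$. Both bounds follow, because $V$ and the ball are bounded. If $\rho_i>1$, then $T(i,\rho_i)\asymp t$. On $\B(i,J\rho_i)$ we then have $m_z\lesssim W(i,\rho_i)\lesssim t$, so $V(z)\asymp m_z/t$. The claim now follows from \eqref{e.Gsum}.

Let $U=\int_0^\tau V(S_u)\,\d u$. By \eqref{e.G} and \eqref{e.crit}, $\E^y[U]\gtrsim1$ for $y\in\B(i,\rho_i+r_0)$. By the Markov property, $\E^y[U^2]\le2(\sup_z\E^z[U])^2\lesssim1$. The Paley--Zygmund inequality gives a constant $\vartheta<1$ such that
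\begin{equation}\label{e.kill}
\E^y[\e^{-U}]\le\vartheta,\qquad y\in\B(i,\rho_i+r_0).
\end{equation}

\medskip\noindent\emph{Step 3: resolvent bounds.}
We show that
\begin{equation}\label{e.res}
g(y,i)\lesssim\rho_i^{2-d}\phi\Big(\frac{\rho_i}{1+\|y-i\|}\Big),\qquad
\sum_yV(y)g(y,i)^2\lesssim\rho_i^{2-d}.
\end{equation}
The reversed kernel also satisfies Assumption~\ref{A.doub}, so the same bounds then hold with $g(i,y)$ in place of $g(y,i)$.

For $r\in\D$ let $\bar g(r)=\sup_{\|y-i\|\ge r}g(y,i)\le t$. The supremum is attained in the shell $r\le\|y-i\|<r+r_0$, since the walk must visit this shell before it reaches $i$. Stopping at $\tau$ gives
\[
g(y,i)\le G(y,i)+\E^y[\e^{-U}]\,\bar g(\rho_i).
\]
Take $y$ in the shell with $r=\rho_i$. By \eqref{e.G} and \eqref{e.kill}, we obtain $\bar g(\rho_i)\lesssim\rho_i^{2-d}$. This proves the first bound in \eqref{e.res} for $\|y-i\|\lesssim\rho_i$. We also get $g(y,i)^2\le4G(y,i)^2+2\bar g(\rho_i)g(y,i)$. The sum $\sum_yV(y)g(y,i)$ is the probability that the reversed walk from $i$ is killed, so it is at most $1$. The second bound in \eqref{e.res} now follows from \eqref{e.crit}.

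For the decay at larger distances, choose $n$ with $\vartheta^n\le2^{-p}$. Let $r\in\D$ with $r/\rho_i$ large, and let $r'$ be the largest element of $\D$ with $n(J+r_0)r'\le r$. For $z\in\B(i,4r)$, doubling gives $T(z,r')\gtrsim T(i,r)$. By \eqref{e.doub}, it follows that $T(z,r')\ge t$, that is $\rho_z\le r'$, once $r/\rho_i$ exceeds a constant.

Start the walk in the shell $2r\le\|y-i\|<2r+r_0$. Run it for $n$ stages, each of which ends on leaving $\B(z,J\rho_z)$, where $z$ is the starting point of that stage. The total displacement is at most $r$, so the walk stays in $\{r\le\|z-i\|<4r\}$. By \eqref{e.kill}, it survives all stages with probability at most $\vartheta^n$. Hence $\bar g(2r)\le2^{-p}\bar g(r)$, and iteration completes the proof of \eqref{e.res}.

\medskip\noindent\emph{Step 4: from the resolvent to the transition kernel.}
Let $\mathcal L$ be the generator of $\xi$ killed outside a finite set of colonies, acting on $\ell^2(\pi)$. Its adjoint is the corresponding generator for the reversed kernel. The exchange part of $-\mathcal L$ is self-adjoint and non-negative. For the migration part, the absence of drift and irreducibility give $|\operatorname{Im}\Psi(k)|\lesssim\|k\|^2\lesssim\psi(k)$ on the torus.

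The numerical range of $-\mathcal L$ thus lies in a fixed sector $\{|\operatorname{Im}z|\le C\operatorname{Re}z\}$. Consequently, $\e^{z\mathcal L}$ is a contraction for $z$ in a fixed open sector around the positive axis \cite[Section IX.1.6]{K}. By Cauchy's formula, $\|(t^{-1}-\mathcal L)^2\e^{t'\mathcal L}\|\lesssim t^{-2}$ for $t'\ge t$. Therefore
\[
\langle\mathbf 1_{(i,A)},\e^{t'\mathcal L}\mathbf 1_{(j,A)}\rangle
\lesssim t^{-2}\,\|(t^{-1}-\mathcal L^*)^{-1}\mathbf 1_{(i,A)}\|\;\|(t^{-1}-\mathcal L)^{-1}\mathbf 1_{(j,A)}\|.
\]
The last function is at most $g(y,j)$ at $(y,A)$, and at most $\frac{\lambda K_y}{t^{-1}+\lambda K_y}g(y,j)$ at $(y,D)$. Its squared norm is thus at most $t\sum_yV(y)g(y,j)^2\lesssim t\rho_j^{2-d}$. The other factor is handled in the same way. Letting the finite set grow to $\Z^d$, we obtain
\begin{equation}\label{e.heat}
\sup_{t'\ge t}p_{t'}(i,j)\lesssim t^{-1}(\rho_i\rho_j)^{(2-d)/2}.
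\end{equation}

\medskip\noindent\emph{Step 5: the upper bound.}
Put $r=1+\|i-j\|$. We have $\int_t^{2t}p_u(i,j)\,\d u\le\e^2g(i,j)$. Bound $g(i,j)$ by the geometric mean of the two estimates \eqref{e.res}, centred at $i$ and at $j$. Together with \eqref{e.heat}, this gives
\[
\int_t^{2t}p_u(i,j)^2\,\d u\lesssim\frac1t\sum_{z\in\{i,j\}}\rho_z(t)^{4-2d}\,\phi(\rho_z(t)/r).
\]
Also $\int_0^1p_u(i,j)^2\,\d u\le\e\,g_1(i,j)\lesssim r^{-p}$, since $\rho_i(1)=1$. Now sum over $t\in\D$. The sum of $1/t$ over those $t$ with $\rho_z(t)=\rho$ is at most $2$ when $\rho=1$, and is $\lesssim1/T(z,\rho)$ when $\rho>1$. Hence
\[
\Gamma(i,j)\lesssim r^{-p}+\sum_{z\in\{i,j\}}\sum_{\rho\in\D}\frac{\rho^{2-d}}{W(z,\rho)}\,\phi(\rho/r).
\]
For large $p$, doubling bounds the sum over $\rho<r$ by a constant times the first term of $\gamma(i,j)$. For $\rho\ge r$ we have $W(j,\rho)\asymp W(i,\rho)$. There $\phi=1$ if $d=1$, while for $d=2$ the logarithm is absorbed by \eqref{e.doub}. So the double sum is $\lesssim\gamma(i,j)$.
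\end{proof}

\subsection{Capacities of annuli}\label{ss.wiener}

\begin{proof}[Proof of Theorem~\ref{T.series}]
If $\gamma_0=\infty$, then the series diverges. Proposition~\ref{P.gamma} gives $\Gamma(0,0)=\infty$, so the system clusters.

Assume that $\gamma_0<\infty$, so that $\Gamma(0,0)<\infty$. By doubling, we can choose $p>d$ so large that $2^{-kp}\lesssim\gamma_k$. Proposition~\ref{P.gamma} then gives
\begin{equation}\label{e.ann}
\Gamma(0,j)\asymp\gamma_l\quad(j\in\Delta_l),\qquad
\Gamma(i,j)\lesssim\gamma_{\max\{k,l\}}\lesssim\Gamma(0,j)\quad(i\in\Delta_k,\ j\in\Delta_l,\ |k-l|\ge2).
\end{equation}

Let $w$ be a probability measure on $\Delta_k$. Since $\sum_{i,j}w_iw_j(1+\|i-j\|)^{-p}\lesssim\sum_iw_i^2$, we have
\[
\gamma_k\,\mathcal I(w)\asymp\sum_iN_iw_i^2+\sum_{r\in\D}\sum_iw_i\,w(\B(i,r))\,\frac{r^{2-d}}{W(i,r)}.
\]
The term $r=1$ is dominated by the first sum. The ball $\B(i,r)$ contains the dyadic cube of side $r$ that contains $i$. It is covered by that cube and its neighbours, all of which have comparable $W$-mass. Using $2w(Q)w(Q')\le w(Q)^2+w(Q')^2$, we see that the term with index $r$ is comparable to $\sum_{\ell(Q)=r}w(Q)^2r^{2-d}/W(Q)$. For $r>2^k$ only boundedly many cubes meet $\Delta_k$, and these terms add up to $\asymp\gamma_k$. Hence
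\[
\gamma_k\,\mathcal I(w)\asymp\gamma_k+\Big[\sum_iN_iw_i^2+\sum_{Q\subset\Delta_k:\ 2\le\ell(Q)\le2^k}\frac{\ell(Q)^{2-d}}{W(Q)}\,w(Q)^2\Big].
\]
The bracket is the energy of a unit flow in the tree of dyadic cubes. By the series and parallel laws, which are \eqref{e.rec}, its minimum over $w$ is $R_k$. Thus
\[
c_k:=\Capa(\Delta_k)\asymp\min\{1,\gamma_k/R_k\},
\]
and $\sum_kc_k$ diverges if and only if $\sum_k\gamma_k/R_k$ does.

If $\sum_kc_k<\infty$, then by \eqref{e.cap} and Borel--Cantelli only finitely many annuli receive a mark. So $H<\infty$, and there is coexistence.

Suppose that $\sum_kc_k=\infty$. Choose a finite set $E$ of arbitrarily large indices, all of the same parity, with $c_E:=\sum_{k\in E}c_k\ge1$. Let $w^k$ minimise $\mathcal I$ on $\Delta_k$, and put $w=\sum_{k\in E}c_kw^k/c_E$. By \eqref{e.ann}, pairs in different annuli contribute at most a constant $C$ to $\mathcal I(w)$. Pairs in the same annulus contribute $\sum_{k\in E}(c_k/c_E)^2/c_k=1/c_E\le1$. Hence $\Capa(\{\|i\|>r\})\ge1/(C+1)$ for all $r$, and the system clusters by Theorem~\ref{T.crit}.
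\end{proof}

\subsection{Phase diagrams and non-monotonicity}\label{ss.cor}

The recursion \eqref{e.rec} is monotone and homogeneous in its resistances. So, if $N_i\asymp\bar N$ and $m_i\asymp\bar m$ on a dyadic cube $Q$ of side $r\ge2$, then
\begin{equation}\label{e.flat}
R(Q)\asymp\frac{\bar N}r+\frac1{\bar m}\quad(d=1),\qquad
R(Q)\asymp\frac1{r^2}\Big(\bar N+\frac{\log r}{\bar m}\Big)\quad(d=2).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{C.phase}]
In both cases $m_i$ is comparable to a non-negative power of $1+\|i\|$ or of $\log(2+\|i\|)$, so doubling holds.

(a) If $\beta\le\alpha$, then $m$ is bounded and $\gamma_0=\infty$. If $\beta>\alpha$, then $\gamma_k\asymp2^{-k(\beta-\alpha)}$, and \eqref{e.flat} gives $\gamma_k/R_k\asymp1/(2^{k(\beta-1)}+1)$. This series diverges exactly when $\beta\le1$.

(b) For $k\ge1$ we have $\gamma_k\asymp4^{-k}k^{-(\beta-\alpha)_+}$, and \eqref{e.flat} gives $\gamma_k/R_k\asymp1/(k^{\max\{\alpha,\beta\}}+k)$. This series diverges exactly when $\max\{\alpha,\beta\}\le1$.
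\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.ex}]
For $k\ge3$, let $r_k$ be the largest element of $\D$ not exceeding $2^k/\log k$. Let $P_k\subset\Delta_k$ be the dyadic square of side $r_k$ with lower left corner $z_k=(2^k,0)$. Put $N_i=1$ on $\bigcup_kP_k$, and $N_i=1+\|i\|$ elsewhere.

\medskip\noindent\emph{Small seed-banks.}
If $M_i=1$ for all $i$, then $1\le m_i\le2$ and $\gamma_k\asymp4^{-k}$. By \eqref{e.rec}, $1/R(Q)\le\sum_{Q'}1/R(Q')$. With \eqref{e.flat} this gives
\[
\frac{\gamma_k}{R_k}\lesssim4^{-k}\Big(\frac1{R(P_k)}+\sum_{i\in\Delta_k\setminus P_k}\frac1{N_i}\Big)\lesssim\frac1{k\log^2k}+2^{-k}.
\]
The series converges, so there is coexistence. On the other hand, \eqref{e.ann} gives $\E^{o,o}[H]\gtrsim\sum_k4^{-k}r_k^2=\infty$.

\medskip\noindent\emph{Large seed-banks.}
Put
\[
f_k(i)=\frac{2^k}{r_k+\|i-z_k\|},\qquad f=\sup_{k\ge3}f_k,\qquad M_i'=N_i\lceil f(i)\rceil.
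\]
The balls $O_k=\B(z_k,2^{k-3})$ are disjoint, and $f_k\le8$ outside $O_k$. Also $f_k(i)\to1$ as $k\to\infty$. Hence $1\le f\le8+\sum_kf_k\mathbf 1_{O_k}$, and $m\asymp f$ for the sizes $(N_i,M_i')$.

To check doubling, let $\B$ be a ball of radius $r$. Since $\sum_{i\in O_k}f_k(i)\lesssim4^k$, the indices with $2^k\le r$ contribute $\lesssim r^2$ to $W(\B)$. Only boundedly many $O_k$ with $2^k>r$ meet $\B$. For each of them,
\[
\sum_{i\in\B}f_k(i)\lesssim r^2\min_{\B}f_k.
\]
Indeed, if $r_k+\operatorname{dist}(z_k,\B)\ge r$, then $f_k$ varies by a bounded factor on $\B$. Otherwise the sum is $\lesssim2^kr$ and the minimum is $\gtrsim2^k/r$. Thus $W(\B)\asymp r^2\min_\B f$. This implies doubling, and also $W(\Lambda_k)\asymp4^k$, so again $\gamma_k\asymp4^{-k}$.

On $P_k$ we have $m\asymp\log k$, so $R(P_k)\asymp4^{-k}k\log k$ by \eqref{e.flat}. Every dyadic square $Q\supset P_k$ satisfies $W(Q)\gtrsim2^k\ell(Q)$. Keeping only the branch that leads to $P_k$ in \eqref{e.rec}, we get
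\[
R_k\le R(P_k)+\sum_{Q\supsetneq P_k:\ \ell(Q)\le2^k}\frac1{W(Q)}\lesssim4^{-k}k\log k.
\]
Hence $\sum_k\gamma_k/R_k\gtrsim\sum_{k\ge3}1/(k\log k)=\infty$, and the system clusters.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} J. Astoquillca, On the stationary measures of two variants of the voter model, arXiv:2409.16064.
\bibitem{BPS} M.T. Barlow, Y. Peres and P. Sousi, Collisions of random walks, arXiv:1003.3255.
\bibitem{BPP} I. Benjamini, R. Pemantle and Y. Peres, Martin capacity for Markov chains, Ann. Probab. 23 (1995), 1332--1346.
\bibitem{BP} I. Benjamini and Y. Peres, Random walks on a tree and capacity in the interval, Ann. Inst. H. Poincar\'e Probab. Statist. 28 (1992), 557--592.
\bibitem{BG} L. Boccardo and T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, J. Funct. Anal. 87 (1989), 149--169.
\bibitem{C} X. Chen, Gaussian bounds and collisions of variable speed random walks on lattices with power law conductances, arXiv:1507.05297.
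\bibitem{EK} S.N. Ethier and T.G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{FU} Y. Fukai and K. Uchiyama, Potential kernel for two-dimensional random walk, Ann. Probab. 24 (1996), 1979--1992.
\bibitem{GHO} A. Greven, F. den Hollander and M. Oomen, Spatial populations with seed-bank: well-posedness, duality and equilibrium, arXiv:2004.14137.
\bibitem{HN1} F. den Hollander and S. Nandan, Spatially inhomogeneous populations with seed-banks: I. Duality, existence and clustering, arXiv:2009.14060.
\bibitem{HN2} F. den Hollander and S. Nandan, Spatially inhomogeneous populations with seed-banks: II. Clustering regime, arXiv:2108.00197.
\bibitem{J} P. Jung, The noisy voter-exclusion process, arXiv:math/0310499.
\bibitem{K} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{L} T.M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.
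\bibitem{Na} S. Nandan, Spatial populations with seed-banks in random environment: III. Convergence towards mono-type equilibrium, arXiv:2205.12145.
\bibitem{Sh} Z. Shen, On fundamental solutions of generalized Schr\"odinger operators, J. Funct. Anal. 167 (1999), 521--564.
\bibitem{Sp} F. Spitzer, \emph{Principles of Random Walk}, 2nd ed., Springer, 1976.
\end{thebibliography}

\end{document}
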